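\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\bx}{\bar{\mathbf{x}}}
\newcommand{\ual}{{\boldsymbol{\alpha}}}
\newcommand{\uom}{{\boldsymbol{\omega}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\et}{\quad\text{and}\quad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
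\numberwithin{equation}{section}

\begin{document}

\title[Approximation with variable constraints]
{Diophantine approximation with variable angular constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Champagne and Roy found the best exponent in Dirichlet's theorem for a linear
form when the integer points lie in a fixed cone around a subspace $V$ of $\bR^n$.
We let the aperture of the cone depend on the norm of the point. For shrinking
apertures and any $V$, we give a necessary and sufficient condition on the aperture
and on the error function for the theorem to hold. If $\dim V=m+1$ and the aperture
is of order $\norm{\ux}^{w-1}$ with $0<w\le1$, the best exponent is
$(m+\sqrt{m^2+4mw})/2$. For coordinate subspaces we also find the best exponent
for every $w>1$, in all dimensions. Finally, we show that Thurnheer's thresholds
$7/4$ and $1+1/N+1/N^2$ are optimal, which answers a question of Moshchevitin.
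\end{abstract}

\maketitle

\section{Introduction}

Call a point $\uu\in\bR^n$ \emph{totally irrational} if its coordinates are linearly
independent over $\bQ$. By Dirichlet's theorem, the inequality
$|\ux\cdot\uu|\ll\norm{\ux}^{-(n-1)}$ then has infinitely many solutions
$\ux\in\bZ^n$. Schmidt \cite{Sc1976} asked what remains of this when the direction
of $\ux$ is restricted, and the question was pursued in
\cite{Th1984,Th1990,BK2009,Mo2012,Ro2014,CR}.

Throughout the paper, $m\ge1$ and $n\ge m+2$ are integers, and $d=n-m-1$. We write
$\dist(\ux,V)$ for the sine of the angle between $\ux$ and a subspace $V$.
For a fixed angle, the problem was solved by Champagne and Roy
\cite[Theorem 1.1]{CR}. Let $\dim V=m+1$ and $\rho_m=(m+\sqrt{m^2+4m})/2$.
They proved that, for any totally irrational $\uu$ and any $\delta,\epsilon>0$,
there are non-zero integer points with $\dist(\ux,V)\le\delta$ and
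$|\ux\cdot\uu|\le\epsilon\norm{\ux}^{-\rho_m}$. They also proved that, for
$\delta=1/\max\{4n,24(n-m)\}$, no function of $\norm{\ux}$ decreasing to zero can
take the place of $\epsilon$.

Here we allow the angle to vary with $\norm{\ux}$. We say that a pair $(\varphi,\psi)$
of positive functions on $[1,\infty)$ is \emph{admissible} if, for some $c_0>0$,
\begin{itemize}
\item $t^{-c_0}\varphi(t)$ and $t^{1/c_0}\psi(t)$ are non-decreasing,
\item $t^{-1}\varphi(t)$ and $t^{m+c_0}\psi(t)$ are non-increasing, and
$\lim_{t\to\infty}\varphi(t)/t<1$.
\end{itemize}
Our first result decides which admissible pairs give a Dirichlet theorem.

\begin{theorem}\label{thm1}
Let $V$ be a subspace of $\bR^n$ of dimension $m+1$, and let $(\varphi,\psi)$ be
admissible. Put
\[
 \Theta=\liminf_{t\to\infty}\frac{\varphi(t)\,\psi\big(\psi(t)^{-1/m}\big)}{\psi(t)},
\]
and consider the system
\begin{equation}\label{eq:system}
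 \dist(\ux,V)\le\frac{\varphi(\norm{\ux})}{\norm{\ux}}
 \et |\ux\cdot\uu|\le\psi(\norm{\ux})
 \qquad(\ux\in\bZ^n\setminus\{0\}).
\end{equation}
\begin{itemize}
\item[$1)$] If $\Theta>0$, it has infinitely many solutions for every totally
irrational $\uu$.
\item[$2)$] If $\Theta=0$, it has only finitely many solutions for some totally
irrational $\uu$.
\end{itemize}
\end{theorem}

The criterion involves neither $n$ nor the arithmetic nature of $V$. For power
functions it reads as follows.

\begin{cor}\label{cor}
Let $V$ be as above, let $0<w\le1$ and $0<\delta<1$, and put
\[
 \rho=\frac{m+\sqrt{m^2+4mw}}{2}.
\]
For every totally irrational $\uu$ and every $\epsilon>0$, infinitely many
$\ux\in\bZ^n$ satisfy
\[
 \dist(\ux,V)\le\delta\norm{\ux}^{w-1}\et|\ux\cdot\uu|\le\epsilon\norm{\ux}^{-\rho}.
\]
If $\epsilon$ is replaced by $1/g(\norm{\ux})$, where $g$ is any positive unbounded
non-decreasing function, this fails for some totally irrational $\uu$.
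\end{cor}

The case $w=1$ is the theorem of Champagne and Roy, with its second part extended to
every $\delta<1$. As $w\to0$, the exponent tends to $m$, which is what Minkowski's
theorem gives for points at bounded distance from $V$.

The values $w>1$ correspond to regions wider than any cone. For these we work with
coordinate subspaces. Write $\uy(\ux)=(x_1,\dots,x_m)$, and let $\omega_w(\uu)$ be
the supremum of all $\nu$ for which infinitely many $\ux\in\bZ^n$ satisfy
\[
 \norm{\ux}\le\norm{\uy(\ux)}^{w}\et|\ux\cdot\uu|\le\norm{\ux}^{-\nu}.
\]
Put $N=m+1$ and, for $\rho\in(\rho_m,N]$, define
\begin{equation}\label{eq:mu}
 \mu=\frac{m}{\rho-m},\quad \Delta=\rho-\mu,\quad
 \xi=\begin{cases}1&\text{if $d=1$,}\\ \rho/\Delta&\text{if $d\ge2$,}\end{cases}
 \quad f(\rho)=\frac1{\rho+1}+\frac{\xi+\mu}{\Delta}.
\end{equation}
On this interval, $\Delta$ increases from $0$ to $1$, and $f$ decreases from $\infty$
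to $w_*/(w_*-1)$, where
\[
 w_*=1+\frac1N+\frac1{N^2}\quad\text{if $d=1$},\qquad
 w_*=\frac{2N^2+N}{2N^2-1}\quad\text{if $d\ge2$}.
\]

\begin{theorem}\label{thm2}
Let $w>1$. The infimum of $\omega_w(\uu)$ over all totally irrational $\uu\in\bR^n$
is the root $\rho\in(\rho_m,N)$ of the equation $f(\rho)=w/(w-1)$ if $w<w_*$, and it
is $N$ if $w\ge w_*$.
\end{theorem}

So, beyond $w=1$, the answer does depend on $n$, but only through whether $n=m+2$
or $n>m+2$.

For $n=m+2$, regions bounded by power functions were studied by Thurnheer
\cite{Th1984,Th1990}; see the survey \cite[Section 4]{Mo}. His regions also contain
the strip $\norm{\uy(\ux)}\le1$. He showed that Dirichlet's exponent $N$ is reached for
$w=1+1/N+1/N^2$, that is for $w=7/4$ when $n=3$, and he gave lower bounds for smaller
$w$. The lower bounds for exponents in the case $n=m+2$ should thus be credited
to his work. What we add is their optimality and the case $n>m+2$. Moshchevitin
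\cite[Section 4.5, Question 4]{Mo} asked whether Thurnheer's parameters are optimal.
The threshold is, even with the strip included.

\begin{theorem}\label{thm3}
Let $n=m+2$ and $1<w<1+1/N+1/N^2$. There are $\nu<N$ and a totally irrational $\uu$
such that all but finitely many integer solutions of
$|\ux\cdot\uu|\le\norm{\ux}^{-\nu}$ satisfy $1<\norm{\uy(\ux)}<\norm{\ux}^{1/w}$.
\end{theorem}

The lower bound of \cite{CR} is obtained by replacing $V$ with a nearby rational
subspace and then applying Thurnheer's theorem in dimension $m+2$. This is not
possible when the angle tends to zero. In Section \ref{sec:minima} we argue
directly in $\bR^n$, in the spirit of parametric geometry of numbers \cite{SS2013}.
Subspaces of dimension $d$ replace the minimal points used in
\cite{Sc1976,Th1990,CR}. The lower bounds follow in Section \ref{sec:lower}.
The examples are built in Sections \ref{sec:narrow} and \ref{sec:wide}, with tools
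prepared in Section \ref{sec:random}. As in \cite{Mo2012,Ro2014,CR}, their good
approximations are confined to a chain of rational subspaces. We exclude the other
points mostly by random choices, and we pass to the limit by a variant of
Khintchine's argument for singular forms \cite{Kh1926} (see \cite{HKN} for a recent
account of it).

\section{Successive minima in the absence of solutions}\label{sec:minima}

The functions of an admissible pair are continuous, and they change by bounded
factors when $t$ does. We use this without further mention.

Fix a totally irrational $\uu$ and put $L(\ux)=\ux\cdot\uu$. Fix linear maps $\uy$ and
$\uz$ such that $(\uy,\uz,L)\colon\bR^n\to\bR^m\times\bR^d\times\bR$ is bijective, and
put $|\ux|=\max\{\norm{\uy(\ux)},\norm{\uz(\ux)},|L(\ux)|\}$. In this section,
$(\varphi,\psi)$ is an admissible pair with $\varphi(t)\le t$ and
$t^m\varphi(t)\psi(t)\to\infty$. We assume that all $\ux\in\bZ^n$ of large norm satisfy
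\begin{equation}\label{eq:H}
 |L(\ux)|\le\psi(|\ux|)\quad\Longrightarrow\quad\norm{\uz(\ux)}>\varphi(|\ux|).
\end{equation}
Put $c=1/(8n)$ and
\[
 M_t(\ux)=\max\Big\{\frac{\norm{\uz(\ux)}}{\varphi(t)},\frac{|L(\ux)|}{\psi(t)}\Big\},
 \qquad
 \norm{\ux}_t=\max\Big\{\frac{\norm{\uy(\ux)}}{t},M_t(\ux)\Big\}.
\]
The successive minima $\lambda_1(t),\dots,\lambda_n(t)$ of $\bZ^n$ for $\norm{\ }_t$
are continuous in $t$. By Minkowski's second theorem,
\begin{equation}\label{eq:Mink}
 \lambda_1(t)\cdots\lambda_n(t)\asymp\big(t^m\varphi(t)^d\psi(t)\big)^{-1}.
\end{equation}

\begin{lemma}\label{lem:minima}
For large $t$, the following statements hold.
\begin{itemize}
\item[$1)$] Each non-zero $\ux\in\bZ^n$ with $\norm{\ux}_t\le1$ has
$\norm{\uz(\ux)}>\varphi(|\ux|)\ge1$.
\item[$2)$] We have $\norm{\ }_t\le8M_t$ on the span of the integer points with
$\norm{\ux}_t\le c$.
\item[$3)$] We have $\lambda_{d+2}(t)>c$, while $\lambda_d(t)\to0$ as $t\to\infty$.
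\end{itemize}
\end{lemma}

\begin{proof}
In 1), we have $|\ux|\le t$ and $0<|L(\ux)|\le\psi(t)$. So $|\ux|$ is large and
\eqref{eq:H} applies.

If 2) fails, the span contains a point $\ux$ with $\norm{\uy(\ux)}=t/2$ and
$M_t(\ux)<1/16$. Rounding its coefficients in a basis of integer points of norm at
most $c$, we get $\ux'\in\bZ^n$ with $\norm{\ux-\ux'}_t\le1/16$. Then
$\norm{\ux'}_t\le1$, $|\ux'|\ge t/4$ and
$\norm{\uz(\ux')}\le\varphi(t)/8<\varphi(t/4)$, against 1).

By 2), the map $(\uz,L)$ is injective on that span, so $\lambda_{d+2}(t)>c$. By 1), we
have $\lambda_1(t)\ge1/\varphi(t)$. Hence \eqref{eq:Mink} gives
$\lambda_d(t)^{m+2}\ll(t^m\varphi(t)\psi(t))^{-1}\to0$.
\end{proof}

Fix a large $t_0$, and let $I$ be the closed set of all $t\ge t_0$ with
$\lambda_{d+1}(t)\ge c$. For $t\in I$, the integer points with $\norm{\ux}_t<c$ span a
subspace $E(t)$ of dimension $d$. When $\lambda_{d+1}(t)\le c$, those with
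$\norm{\ux}_t\le c$ span a subspace $F(t)$ of dimension $d+1$. Both $E(t)$ and $F(t)$
are locally constant on their domains, because the span of the first $j$ minima is
locally constant wherever $\lambda_j<\lambda_{j+1}$.

For $F=F(t)$, let $P(F)$ be the covolume of $(\uz,L)(F\cap\bZ^n)$ in $\bR^{d+1}$.
Minkowski's theorem in $F$, Lemma \ref{lem:minima} and \eqref{eq:Mink} give
\begin{equation}\label{eq:P}
 P(F)\asymp\varphi(t)^d\psi(t)\lambda_1(t)\cdots\lambda_{d+1}(t)\ll t^{-m}.
\end{equation}
So $F(t)$ takes each value on a bounded set. In particular, $I$ is unbounded.

Likewise, $E(t)$ takes each value $E$ on a bounded set. Indeed, $L\neq0$ on $E$. So
$L$, together with some $k\le m$ coordinates of $\uy$ and $d-1-k$ coordinates of $\uz$,
forms a coordinate system on $E$. When $E(t)=E$, the determinant in this system of
$d$ points realizing the first minima yields
\[
 1\ll_E\lambda_1(t)\cdots\lambda_d(t)\,t^k\varphi(t)^{d-1-k}\psi(t)\ll1/\varphi(t).
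\]

Start with any value $E_1$ of $E(t)$ and define recursively
\[
 s_i=\max\{t\in I\,;\,E(t)=E_i\},\quad t_i=\inf\big(I\cap(s_i,\infty)\big),\quad
 E_{i+1}=E(t_i).
\]
By local constancy, we have $s_i<t_i\le s_{i+1}$, $E_{i+1}\neq E_i$ and $s_i\to\infty$.
On $[s_i,t_i]$, the space $F(t)$ is defined and equal to $F_i:=E_i+E_{i+1}$.
Put $P_i=P(F_i)$.

\begin{proposition}\label{prop:chain}
We have $t_i/s_i\to\infty$, and $\uz$ is injective on $E_i$ for large $i$. Let $X_i$ be
the covolume of $\uz(E_i\cap\bZ^n)$, and let $\tau_i$ be the maximum of
$|L|/\norm{\uz}$ on $E_i\setminus\{0\}$. Then
\begin{gather}
 X_i\psi(s_i)\ll P_i\asymp X_{i+1}\psi(t_i)\ll t_i^{-m},\label{eq:c1}\\
 \tau_i\asymp\frac{P_i}{X_i\varphi(s_i)}\et
 \tau_{i+1}\ll\frac{\psi(t_i)}{\varphi(t_i)}.\label{eq:c2}
\end{gather}
If $\ux_1,\dots,\ux_d\in E_{i+1}$ realize the first $d$ minima of $\norm{\ }_{t_i}$,
the numbers $Z_j=\norm{\uz(\ux_j)}\ge1$ satisfy
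\begin{equation}\label{eq:c3}
 Z_1\ll\cdots\ll Z_d,\qquad Z_1\cdots Z_d\asymp X_{i+1},\qquad
 \varphi(s_i)\ll Z_d=o(\varphi(t_i)).
\end{equation}
\end{proposition}

\begin{proof}
Write $s=s_i$ and $t=t_i$. Let $\ell=\ua\cdot\uz+bL$ and $\ell'=\ua'\cdot\uz+b'L$ be
linear forms on $F_i$ which map $F_i\cap\bZ^n$ onto $\bZ$ and have kernels $E_i$ and
$E_{i+1}$. The norm of $\ell$ dual to $M_r$ is $D(r)=\norm{\ua}\varphi(r)+|b|\psi(r)$.

For $r\in[s,t]$, some integer point of $F_i$ with $\norm{\ux}_r\le c$ has
$\ell(\ux)\neq0$, so $D(r)\ge1/c$. Since $E_{i+1}\ne E_i$, we get in the same way
$D(t)\ge1/\lambda_d(t)\to\infty$. On the other hand, any real point of $F_i$ with
$\ell(\ux)=1$ is within $d\lambda_d(s)\le c/2$ of an integer point outside $E_i$, for the
norm $\norm{\ }_s$. It thus has $8M_s(\ux)\ge\norm{\ux}_s\ge c/2$, and so
$D(s)\le16/c$.

It follows that $t/s\to\infty$. For a large constant $C$ we have
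$|b|\psi(Cs)\le1/(2c)$, hence $\norm{\ua}\varphi(Cs)\ge1/(2c)$. Arguing similarly with
$\ell'$ at $t$ and $t/C$, we conclude that
\[
 \norm{\ua}\varphi(s)\asymp1,\quad|b|\psi(s)\ll1,\quad
 \norm{\ua'}\varphi(t)\ll1,\quad|b'|\psi(t)\asymp1.
\]
In particular $b'\ne0$, so $\uz$ is injective on $E_{i+1}$. We have $X_i=|b|P_i$,
$X_{i+1}=|b'|P_i$, $\tau_i=\norm{\ua}/|b|$ and $\tau_{i+1}=\norm{\ua'}/|b'|$. With
\eqref{eq:P}, this proves \eqref{eq:c1} and \eqref{eq:c2}.

By \eqref{eq:c2} and Lemma \ref{lem:minima}, we have
$\norm{\ }_t\asymp\norm{\uz}/\varphi(t)$ on $E_{i+1}$. Minkowski's theorem in $E_{i+1}$
now gives all of \eqref{eq:c3} except the lower bound for $Z_d$. For the latter, pick
$\ux_j\notin E_i$. Then $\norm{\ux_j}_s\ge c$ while $|L(\ux_j)|<c\psi(s)$. So either
$Z_j\ge c\varphi(s)$, or $|\ux_j|\ge cs$ and again $Z_j>\varphi(cs)\ge c\varphi(s)$.
\end{proof}

\section{Proofs of the lower bounds and deduction of the corollary}\label{sec:lower}

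Put $T=T(t)=\psi(t)^{-1/m}$. Then $T/t\to\infty$ and
$\Theta=\liminf\varphi(t)T^m\psi(T)$.

\subsection*{Proof of Theorem \ref{thm1}, part 1)}
Suppose that $\Theta>0$ and that \eqref{eq:system} has finitely many solutions for some
totally irrational $\uu$. Choose a subspace $U\subseteq V\cap\uu^\perp$ of dimension $m$.
Let $\uy$ and $\uz$ be the orthogonal projections on $U$ and on $(U+\bR\uu)^\perp$.
The Euclidean distance from $\ux$ to $V$ is at most
$\norm{\uz(\ux)}+|L(\ux)|/\norm{\uu}$. So \eqref{eq:H} holds, and $\varphi(t)\le t$, once
$\varphi$ and $\psi$ are multiplied by a small constant. This preserves the condition
$\Theta>0$. As $\varphi(T)/\varphi(t)\to\infty$, we get $T^m\varphi(T)\psi(T)\to\infty$.
Since $T$ takes all large values, Section \ref{sec:minima} applies.

By \eqref{eq:c3} and \eqref{eq:c1}, we have
$\varphi(s_i)\ll X_{i+1}\ll(t_i^m\psi(t_i))^{-1}$. In particular $X_i\to\infty$, so
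\eqref{eq:c1} gives $t_i=o(T_i)$, where $T_i=T(s_i)$. Therefore
\[
 \varphi(s_i)T_i^m\psi(T_i)\ll\frac{T_i^m\psi(T_i)}{t_i^m\psi(t_i)}
 \le(t_i/T_i)^{c_0}\to0,
\]
a contradiction. \qed

\subsection*{Proof of Corollary \ref{cor}}
Take $\varphi(t)=\delta t^w$ and note that $\rho(\rho-m)=mw$. For
$\psi(t)=\epsilon t^{-\rho}$, the product $\varphi(t)T^m\psi(T)$ is constant, which gives
the first assertion. For the second, replace $g(t)$ by the smaller function
$\inf_{1\le r\le t}g(r)t/r$. It is still non-decreasing and unbounded, and now $g(t)/t$
is non-increasing. Then $\psi(t)=t^{-\rho}/g(t)$ gives an admissible pair with
$T\gg t^{\rho/m}$ and $\varphi(t)T^m\psi(T)\ll1/g(T)\to0$. We conclude by part 2) of
Theorem \ref{thm1}, which is proved in Section \ref{sec:narrow}. \qed

\medskip
For $\rho\in(\rho_m,N)$, we have $0<\Delta<1<\mu$. We set
\begin{equation}\label{eq:K}
 K(\zeta)=\zeta+\frac{(\mu+1)(\zeta+\rho)}{\Delta},
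 \quad\text{so that}\quad K(\xi)=(\rho+1)f(\rho).
\end{equation}

\subsection*{Proof of the lower bound in Theorem \ref{thm2}}
Let $\rho\in(\rho_m,N)$, and let $\uu$ be totally irrational with $\omega_w(\uu)<\rho$.
Since $f$ is decreasing, it suffices to show that $f(\rho)\le w/(w-1)$. This
amounts to $K(\xi)\le1/\kappa$, where $\kappa=(1-1/w)/(\rho+1)$.

Take $\uy=(x_1,\dots,x_m)$ and $\uz=(x_{m+1},\dots,x_{n-1})$. All integer points of large
norm satisfy
\begin{equation}\label{eq:Hw}
 |L(\ux)|\le|\ux|^{-\rho}\quad\Longrightarrow\quad
 \norm{\uy(\ux)}\ll|\ux|^{1/w}\ \text{ and }\ |\ux|=\norm{\uz(\ux)}.
\end{equation}
So Section \ref{sec:minima} applies with $\varphi(t)=t/2$ and $\psi(t)=t^{-\rho}$. Let
$A_i$ be the maximum of $\norm{\uy}/\norm{\uz}$ on $E_i\setminus\{0\}$.

As $P_i\to0$, the set $J$ of all $j$ with $F_j\ne F_{j-1}$ is infinite. Below, $j$
is a large element of $J$ and $k$ is the next one, so that $E_k\subset F_{k-1}=F_j$.
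Applying \eqref{eq:c1} and \eqref{eq:c3} with $i=j$ and with $i=k-1$, we find
\begin{equation}\label{eq:a}
 X_js_j^{-\rho}\ll P_j\ll X_k^{-\mu}\et s_j\ll X_k.
\end{equation}
In particular, $X_j\ll X_k^\Delta$, and so $X_j<X_k$.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:b}
 A_j\ll\tau_j^{\kappa}.
\end{equation}
Put $R=\tau_j^{-1/(\rho+1)}$. By \eqref{eq:c2}, we have $R\gg t_{j-1}$, so $E_j$ is
spanned by integer points of norm $o(R)$. Hence the convex hull of the integer points
of $E_j$ with $|\ux|\le R$ contains the ball of $E_j$ of radius $R/2$. These integer
points have $|L(\ux)|\le\tau_jR=R^{-\rho}$, so $\norm{\uy(\ux)}\ll R^{1/w}$ by
\eqref{eq:Hw}. Thus $\norm{\uy(\ux)}\ll R^{1/w-1}|\ux|$ on $E_j$. This gives
$|\ux|=\norm{\uz(\ux)}$ on $E_j$, and \eqref{eq:b} follows.

\medskip\noindent\textbf{Step 2.} With $A=\max\{A_j,A_k\}$, we show that
\begin{equation}\label{eq:c}
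 X_j/P_j\ll(As_j)^\rho.
\end{equation}
By \eqref{eq:c1} and \eqref{eq:c2}, we have $\tau_j\gg s_j^{-\rho-1}$ and
$\tau_k=o(\tau_j)$. Take a point of $E_j$ with $\norm{\uz}=1$ and $|L|=\tau_j$, and
subtract the point of $E_k$ with the same $\uz$. This shows that
$\norm{\uy}\ll(A/\tau_j)|L|$ on the line $F_j\cap\ker\uz$. The point of that line with
$\ell=1$, in the notation of the proof of Proposition \ref{prop:chain}, has
$|L|=P_j/X_j$, and thus $\norm{\uy}\ll As_j$.

Let $Z$ be the number $Z_d$ of \eqref{eq:c3} for $i=j-1$. Then $s_{j-1}\ll Z\ll X_j$ and
$Z=o(t_{j-1})$. Adding to the above point a vector of $E_j$ of norm $\ll Z$, we
obtain an integer point $\ux\in F_j\setminus E_j$ with
\[
 \norm{\uz(\ux)}\ll Z,\qquad|\ux|\ll As_j+Z,\qquad|L(\ux)|\ll P_j/X_j\ll Z^{-\mu-1}.
\]
Suppose that $As_j\le Z$ or that $|\ux|=\norm{\uz(\ux)}$. Then $|\ux|\ll Z$. For a large
constant $C$, the number $r=CZ$ lies in $[s_{j-1},t_{j-1}]$, and $\norm{\ux}_r\le c$
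because $\mu+1>\rho$. So $\ux\in F_{j-1}$ and $F_j=F_{j-1}$, which is false. Hence
$|\ux|\ll As_j$ and, by \eqref{eq:Hw}, $|L(\ux)|>|\ux|^{-\rho}$. This proves \eqref{eq:c}.

\medskip\noindent\textbf{Step 3.} We show that infinitely many $j\in J$ satisfy
\begin{equation}\label{eq:d}
 A_j\gg X_j^{-1/\xi}.
\end{equation}
If $d=1$, then $A_j$ is $0$ or at least $1/X_j$, because $\uy$ is integral on $\bZ^n$.
As $A>0$ by \eqref{eq:c}, we are done.

Let $d\ge2$, and let $G_k$ be the span of the points $\ux_1,\dots,\ux_{d-1}$ of
Proposition \ref{prop:chain} for $i=k-1$. By \eqref{eq:a}, we have
$s_j\gg X_k^{\mu/\rho}$. So, by \eqref{eq:c3}, these points have norms
$\ll X_k/s_j\ll X_k^{\Delta/\rho}=o(s_j)$. They also have $|L|=o(s_j^{-\rho})$, hence
$G_k\subset E_j$. If $\uy\neq0$ on $G_k$, then $A_k\gg X_k^{-\Delta/\rho}$. If $A_j=0$,
then \eqref{eq:a} and \eqref{eq:c} give $X_k^\mu\ll(A_kX_k)^\rho$, with the same
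conclusion.

It remains to exclude that $A_j>0$ and $G_j\subset\ker\uy$ for all large $j\in J$.
In that case $G_k\subseteq E_j\cap\ker\uy=G_j$, so $G_j$ is eventually constant. Since
$\tau_j\to0$, the form $L$ vanishes on this non-zero rational subspace, which is
impossible.

\medskip\noindent\textbf{Step 4.} Along $J$, the numbers $X_j$ increase and $A_j\to0$.
Given $j$ satisfying \eqref{eq:d}, replace it by an element $j'\ge j$ of $J$ with
$A_{j'}$ maximal. Then \eqref{eq:d} still holds, and $A_k\le A_j$. As
$P_j\ll s_j^{-\mu}$, estimate \eqref{eq:c} gives
$s_j^\Delta\gg X_jA_j^{-\rho}\gg A_j^{-\xi-\rho}$. By \eqref{eq:b} and \eqref{eq:c2},
\[
 A_j^{-1/\kappa}\gg1/\tau_j\gg X_js_j^{\mu+1}\gg A_j^{-K(\xi)}.
\]
Letting $j\to\infty$, we obtain $K(\xi)\le1/\kappa$. \qed

\section{Random linear forms}\label{sec:random}

We first describe a random vector with prescribed small values modulo $1$. Let
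$\ub_1,\dots,\ub_k\in\bZ^r$ be linearly independent, and let $M$ be the group that
they generate. Assume that the torsion subgroup of $\bZ^r/M$ is cyclic, of order $q$.
Choose a basis $(\uf_1,\dots,\uf_r)$ of $\bZ^r$ such that $(q\uf_1,\uf_2,\dots,\uf_k)$
is a basis of $M$.

Given $\tau_1,\dots,\tau_k\ge0$, choose independently and uniformly
$\theta_j\in[\tau_j,2\tau_j]$ for $j\le k$, $\gamma_j\in\bR/\bZ$ for $j>k$, and
$i_0\in(\bZ/q\bZ)^*$. Let $\theta$ be the linear form on $\bR M$ with
$\theta(\ub_j)=\theta_j$. In a prescribed translate of $[0,1)^r$, there is a unique
$\uom$ such that, modulo $1$,
\[
 \uf_1\cdot\uom\equiv\theta(\uf_1)+\frac{i_0}q,\qquad
 \uf_j\cdot\uom\equiv\theta(\uf_j)\ \ (1<j\le k),\qquad
 \uf_j\cdot\uom\equiv\gamma_j\ \ (j>k).
\]
We call $\uom$ the \emph{random vector attached to} the pairs $(\ub_j,\tau_j)$. The
numbers $z_j=\theta_j-\ub_j\cdot\uom$ are integers. Let $\Gamma\subset\bZ^{r+1}$ be the
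group generated by the points $(\ub_j,z_j)$. Put
$\chi(q)=\prod_{p\mid q}(1-1/p)^{-1}\ll\log(2q)$, the product being over primes.

\begin{lemma}\label{lem:random}
Let $\ub\in\bZ^r$ and $\eta>0$. The probability that $|\ub\cdot\uom+z|\le\eta$ for some
$z\in\bZ$ with $(\ub,z)\notin\Gamma$ is $\ll_r\chi(q)\eta$.
\end{lemma}

\begin{proof}
If $\ub\notin\bR M$, then $\ub\cdot\uom$ is uniform modulo $1$. Otherwise, write
$\ub=\sum c_j\ub_j$, and let $q'$ be the order of $\ub$ modulo $M$. Then
$\ub\cdot\uom+z=\theta(\ub)+i/q'$ for an integer $i$, which is non-zero if
$(\ub,z)\notin\Gamma$. Its class is uniform in $(\bZ/q'\bZ)^*$ and independent of
$\theta$. So the probability is at most
\[
 \frac{\chi(q')}{q'}\sum_{i\ne0}\Pr\big(|\theta(\ub)+i/q'|\le\eta\big).
\]
With $D=\max|c_j|\tau_j$, the sum has at most $2q'(\eta+2kD)$ non-zero terms, each at
most $\min\{1,2\eta/D\}$. It is therefore $\ll q'\eta$.
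\end{proof}

The next lemma reduces the construction of $\uu$ to a single perturbation step. We
identify linear forms with vectors. Let $G\subset E$ be rational subspaces of $\bR^n$
of dimensions $d-1$ and $d$. A \emph{frame} for $(E,G)$ is a linear map
$(p,\uy,z)\colon\bR^n\to\bR\times\bR^m\times\bR$ with kernel $G$, which sends $\bZ^n$ onto
$\bZ^{m+2}$ and satisfies $E=\ker(p,\uy)$.

\begin{lemma}\label{lem:limit}
Let $\psi$ be the second member of an admissible pair, and let
$\cX\subseteq\bZ^n\setminus\{0\}$. Let $\cE$ be a non-empty set of rational subspaces of
dimension $d$, each meeting $\cX$ in a finite set. Suppose that, for each $E\in\cE$ and
each rational hyperplane $G$ of $E$, some frame has the following property. For each
unit cube $Q\subset\bR^m$ and each $C\ge1$, there is a sequence of random linear forms
$L$ on $\bR^n$ such that:
\begin{itemize}
\item[(R1)] $L$ converges in law to $p+\uy\cdot\ual$, with $\ual$ uniform in $Q$;
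\item[(R2)] the law of $\bR L$ is a mixture of absolutely continuous measures on
projective spaces $\bP(E'^\perp)$, with $E'\in\cE$ and $E'\cap E=G$;
\item[(R3)] the upper limit of the probability that $|L(\ux)|\le C\psi(\norm{\ux})$ for
some $\ux\in\cX$ with $\norm{\ux}>Y_0$ tends to $0$ as $Y_0\to\infty$.
\end{itemize}
Then there is a totally irrational $\uu$ such that $|\ux\cdot\uu|>\psi(\norm{\ux})$ for
all but finitely many $\ux\in\cX$.
\end{lemma}

\begin{proof}
Call $\bR\uu$ \emph{good} if $|\ux\cdot\uu|>\psi(\norm{\ux})\norm{\uu}$ for all
$\ux\in\cX$. For $E\in\cE$ and an open set $O\subseteq\bP(\bR^n)$, call $(E,O)$
\emph{rich} if the good points of $O\cap\bP(E^\perp)$ have positive measure in
$\bP(E^\perp)$. Fix $E_0\in\cE$. Since $\sum_t t^{m-1}\psi(t)<\infty$, the Borel--Cantelli
lemma shows that almost every point of $\bP(E_0^\perp)$ violates the above inequality
for only finitely many $\ux\in\cX$. After removing a finite set from $\cX$, we may thus
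assume that $(E_0,\bP(\bR^n))$ is rich.

Let $(E,O)$ be rich and let $G$ be a rational hyperplane of $E$. For some cube $Q$, the
set of $\ual\in Q$ for which $p+\uy\cdot\ual$ gives a good point of $O$ has measure
$\eta>0$. Take $C$ larger than the norms of these forms, and $Y_0$ such that the upper
limit in (R3) is less than $\eta$. The conditions
\[
 \bR L\in O,\quad\norm{L}<C,\quad
 |L(\ux)|>\psi(\norm{\ux})\norm{L}\quad(\ux\in\cX,\ \norm{\ux}\le Y_0)
\]
define an open set. By (R1), the lower limit of its probability is at least $\eta$. So,
far enough in the sequence, $\bR L$ is a good point of $O$ with positive probability.
By (R2), there is a rich pair $(E',O)$ with $E'\cap E=G$.

Now let $\uv\in\bZ^n\setminus\{0\}$. By the above, we can change $E$ so that
$\uv\notin E$. Then $\bP(\uv^\perp)$ meets $\bP(E^\perp)$ in a null set, so there is a
rich pair $(E,O')$ with $\overline{O'}\subset O\setminus\bP(\uv^\perp)$. Treating all
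$\uv$ in turn, we get nested open sets, each containing a good point. A limit point
$\bR\uu$ of these good points is totally irrational and satisfies the non-strict
inequalities. It remains to normalize by $\norm{\uu}=2$.
\end{proof}

\section{Proof of the second part of Theorem \ref{thm1}}\label{sec:narrow}

Suppose that $\Theta=0$, and put $\delta_0=\lim\varphi(t)/t$. Let $\cX$ be the set of
non-zero integer points satisfying the first inequality of \eqref{eq:system}. Let $\cE$
consist of the rational subspaces $E$ of dimension $d$ with
\[
 \gamma(E):=\min\{\dist(\ux,V)\,;\,\ux\in E\setminus\{0\}\}>\delta_0.
\]
It contains those which are close to $V^\perp$, and each of its members meets $\cX$ in
a finite set. We check the hypothesis of Lemma \ref{lem:limit} for arbitrary $E$, $G$,
frame, $Q$ and $C$. Implied constants may depend on these data.

We have $\bR^n=V\oplus E$, and we write accordingly $\ux=\ux_V+\ux_E$. Put
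$\zeta(\ux)=z(\ux_E)$, so that $|\zeta(\ux)|\ll\varphi(\norm{\ux})$ on $\cX$. Choose
$\ux_0\in E\cap\bZ^n$ with $z(\ux_0)=1$. As $\Theta=0$, we can let $W$ tend to infinity
through powers of $2$ in such a way that
\begin{equation}\label{eq:W}
 \varphi(W)T^m\psi(T)\to0,\quad\text{where } T=\psi(W)^{-1/m}.
\end{equation}

\subsection*{The random form}
Let $\uom=(-p_1/W,\omega_2,\dots,\omega_m)\in Q$ be the random vector attached to the
single pair $(W\ue_1,0)$. Thus $p_1$ is odd and $\omega_2,\dots,\omega_m$ are uniform.
Let $C_1,C_2\ge1$ be constants to be fixed. Choose $\ux_1\in\bZ^n$ with
\[
 p(\ux_1)=p_1,\quad\uy(\ux_1)=W\ue_1,\quad
 H:=\zeta(\ux_1)\in[C_1\varphi(W),C_1\varphi(W)+1).
\]
Put $\lambda=C_2\psi(W)/\varphi(W)$. Choose $\beta$ uniformly in $[\lambda,2\lambda]$,
independently of $\uom$, and set
\[
 L=p+\uy\cdot\uom+\beta\zeta',\quad\text{where}\quad\zeta'=\zeta-(H/W)y_1.
\]
Then $L(\ux_0)=\beta$, and $L$ vanishes on $E'=G+\bR\ux_1$. Property (R1) is clear.

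\subsection*{The points of $E+E'$}
Let $\ux\in a_0\ux_0+a_1\ux_1+G$ be a real point with $|a_1|\ge1$ and $|a_0|\le H/2$. Then
$\norm{\ux_V}\ll|a_1|W$ and $\norm{\ux_E}\gg C_1|a_1|\varphi(W)$. Fix $\gamma'$ with
$\delta_0<\gamma'<\gamma(E)$. Since $\varphi(t)/t$ is non-increasing, $\varphi$ is
subadditive. For large $C_1$ and $W$, we thus get
\[
 \varphi(\norm{\ux})\le\gamma'\norm{\ux_E}+O(|a_1|\varphi(W))
 <\gamma(E)\norm{\ux_E}\le\norm{\ux}\dist(\ux,V).
\]
So $\ux\notin\cX$ and $\dist(\ux,V)>\delta_0$. Taking $a_0=0$, we see that $E'\in\cE$.
For fixed $p_1$, the numbers $\beta,\omega_2,\dots,\omega_m$ are affine coordinates on
$\bP(E'^\perp)$, so (R2) holds.

If $\ux\in\cX$ lies in $E+E'$ but not in $E$, its coefficients $a_0,a_1$ are integers
with $a_1\ne0$, and therefore $|a_0|>H/2$. Then $\norm{\ux}\gg W$ and
$|L(\ux)|\ge C_2\psi(W)/2>C\psi(\norm{\ux})$, provided that $C_2$ is large.

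\subsection*{The other points}
For a power $Y$ of $2$, let $\pi(Y)$ be the probability that some
$\ux\in\cX\setminus(E+E')$ with $Y/2<\norm{\ux}\le Y$ has $|L(\ux)|\le C\psi(\norm{\ux})$.
If $Y\le W$, such a point has $|\beta\zeta'(\ux)|\ll\psi(W)$, hence
$|p+\uy\cdot\uom|\ll\psi(Y)$. Lemma \ref{lem:random} then gives $\pi(Y)\ll Y^m\psi(Y)$.

Let $Y>W$, and condition on $p_1$. Put $k=Wp-p_1y_1$ and $\uy'=(y_2,\dots,y_m)$, and let
$i=\lfloor\zeta'+1/2\rfloor$. The class of an integer point modulo $E'$ is determined by
$(k,\uy',i)$, and the point lies outside $E+E'$ exactly when $(k,\uy')\ne0$. Given
$\ux$ as above, consider the points $\ux+j\ux_0$ with $0\le j\le\psi(Y)/\lambda$. They
give at least $\max\{1,\psi(Y)/\lambda\}$ classes with
\begin{equation}\label{eq:classes}
 (k,\uy')\neq0,\quad\norm{\uy'}\ll Y,\quad|i|\ll Y\varphi(W)/W,\quad|L|\le\eta,
\end{equation}
for some $\eta\asymp\psi(Y)$.

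Fix $(\uy',i)$ and put $D=\norm{\uy'}+\lambda|i|$. If $D=0$, then
$|L|\ge1/W-\lambda>\eta$. Otherwise, for each $k$, the random variable $L-k/W$ is $O(D)$
and has density $O(1/D)$. So $O(W(D+\eta))$ values of $k$ can occur in
\eqref{eq:classes}, each with probability $\ll\min\{1,\eta/D\}$. Their total contribution
is $O(W\eta)$. The expected number of classes satisfying \eqref{eq:classes} is thus
$\ll Y^m\varphi(W)\psi(Y)$. By Markov's inequality,
\[
 \pi(Y)\ll\min\big\{\varphi(W)Y^m\psi(Y),\ (Y/T)^m\big\}.
\]
For fixed $\epsilon>0$, the sum of these bounds over $Y>W$ is
$\ll\epsilon^m+\varphi(W)(\epsilon T)^m\psi(\epsilon T)$. By \eqref{eq:W}, it follows that
$\sum_{Y>W}\pi(Y)\to0$. As $\sum Y^m\psi(Y)$ converges over the powers of $2$, this
proves (R3). Lemma \ref{lem:limit} completes the proof. \qed

\section{Constructions for wide regions}\label{sec:wide}

Fix $\rho_m<\rho<\nu<N$ and $C\ge1$. We keep the notation \eqref{eq:mu} and
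\eqref{eq:K}, and put $\sigma=\rho-m\in(1/2,1)$. Then
\begin{equation}\label{eq:ineq}
 \mu+1=\rho/\sigma,\qquad\nu+1\le2\rho,\qquad
 \Delta=\sigma-\mu(1-\sigma)\le2\sigma-1\le\sigma^2.
\end{equation}
We work in $\bZ^{m+2}$, with coordinates $(p,\uy,z)$ and with forms
$L=p+\uy\cdot\ual+z\beta$. A non-zero integer point is \emph{small} if
$|L(\ux)|\le C\norm{\ux}^{-\nu}$. Our aim is to ensure, for a suitable $\kappa\in(0,1)$,
that small points satisfy
\begin{equation}\label{eq:goal}
 \norm{\uy(\ux)}\ll\norm{\ux}^{1-\kappa(\nu+1)}.
\end{equation}

A \emph{link} of size $(X,X')$ is a pair of linearly independent integer points with
\begin{gather*}
 \norm{\ux}\asymp|z(\ux)|\asymp X,\qquad\norm{\ux'}\asymp|z(\ux')|\asymp X',\\
 |L(\ux)|\asymp X'^{-\mu-1},\qquad|L(\ux')|\ll X'^{-2\mu-2}.
\end{gather*}
Links will come in families with uniform constants and $X'\to\infty$. Fix $b$ with
$1/(\nu-m)<b<1/\sigma$, and put $\epsilon_0=\min\{\nu-m-1/b,\ \mu/b-m\}>0$.

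\begin{lemma}\label{lem:link}
Let $(\ux,\ux')$ be a link of size $(X,X')$.
\begin{itemize}
\item[$1)$] If $X^b\le Y\le X'^b$, then $\bZ\ux+\bZ\ux'$ contains at least
$Y^{N-\nu+\epsilon_0}$ points with norm $\ll Y$ and $|L|\ll Y^{-\nu}$. If $L(\ux')=0$,
this holds for all $Y\ge X^b$.
\item[$2)$] Put $A=\norm{\uy(\ux)}/X$ and $A'=\norm{\uy(\ux')}/X'$. Suppose that
$\min\{A,A'\}=o(\max\{A,A'\})$ and that
\[
 A\ll\Big(\frac{|L(\ux)|}{X}\Big)^{\kappa},\quad
 A'\ll\Big(\frac{|L(\ux')|}{X'}\Big)^{\kappa},\quad
 \max\{A,A'\}^\rho X'^\Delta\gg X.
\]
Then \eqref{eq:goal} holds for each small point $\uv=a\ux+a'\ux'$ with $a,a'\in\bZ$ and
$|L(\uv)|\gg|aL(\ux)|+|a'L(\ux')|$.
\end{itemize}
\end{lemma}

\begin{proof}
1) If $Y/X\le Y^{-\nu}X'^{\mu+1}$, take the points $a\ux$ with $0\le a\le Y/X$. There
are at least $Y^{1-1/b}$ of them. Otherwise, take the points $a\ux+a'\ux'$ with
$0\le a\le Y^{-\nu}X'^{\mu+1}$ and $0\le a'\le Y/X'$. They qualify because
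$Y^{\nu+1}\le X'^{2\mu+2}$ by \eqref{eq:ineq}, and their number is at least
$Y^{1-\nu}X'^\mu\ge Y^{1-\nu+\mu/b}$. If $L(\ux')=0$ and $Y\ge X'^b$, take multiples
of $\ux'$.

2) Suppose first that $2|z(\uv)|\ge\max\{|az(\ux)|,|a'z(\ux')|\}$. Then
\[
 \norm{a\uy(\ux)}\ll(|a|X)^{1-\kappa}|aL(\ux)|^\kappa\ll\norm{\uv}^{1-\kappa(\nu+1)},
\]
and similarly for $a'\uy(\ux')$. Otherwise, $|a|X\asymp|a'|X'\ge X'$. This gives
$\norm{\uv}\ge\norm{\uy(\uv)}\gg\max\{A,A'\}X'$ and
$|L(\uv)|\gg X'^{-\mu}/X\gg\norm{\uv}^{-\rho}$. So $\norm{\uv}\ll1$, and \eqref{eq:goal}
is trivial.
\end{proof}

To check the hypotheses of 2), we put $g(\zeta)=(1+\rho/\zeta)/\Delta$ and note that,
for a link,
\begin{equation}\label{eq:std}
 A\asymp X^{-1/\zeta},\ \ X'=X^{g(\zeta)}\quad\Longrightarrow\quad
 A^\rho X'^\Delta\asymp X,\ \ |L(\ux)|/X\asymp A^{K(\zeta)}.
\end{equation}
Our first construction serves for $d=1$.

\begin{proposition}\label{prop:d1}
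Let $0\le s\le\Delta/\rho$, $\zeta=1/(1-s)$ and $\kappa=1/K(\zeta)$. There is a form $L$,
injective on $\bZ^{m+2}$, whose small points satisfy \eqref{eq:goal}. If $s>0$ and
$\mu+1-s/2<\nu$, only finitely many of them have $\norm{\uy}\le1$.
\end{proposition}

\begin{proof}
Let $X_1$ be large and put $X_{j+1}=X_j^{g(\zeta)}$. Note that $g(\zeta)>\mu+1>2$. We
first work in $\bZ^3$, with coordinates $(p,y_1,z)$. We construct primitive points
$\ux_j=(p_j,W_j,z_j)$ with $W_j\asymp X_j^s$ and $z_j\asymp X_j$, starting from
$\ux_1=(1,\lceil X_1^s\rceil,\lceil X_1\rceil)$.

The projection $\pi_j(\ux)=\ux-(y_1/W_j)\ux_j$ maps $\bZ^3$ onto a lattice $\Lambda_j$ of
covolume $1/W_j$ in the plane $y_1=0$. Suppose given a primitive point
$\ub_{j,0}\in\Lambda_j$ with $0<z(\ub_{j,0})\ll X_j$; for $j=1$ we take it on the
$z$-axis. Complete it to a basis of $\Lambda_j$ by a point $\ub_{j,1}$ with
$z(\ub_{j,1})\asymp X_j^{\mu+1}/W_j$. Put $\ub_{j,k+1}=\ub_{j,k}+\ub_{j,k-1}$, and stop at
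the first point $\uc_j=\ub_{j,k_j}$ with $z(\uc_j)\ge X_{j+1}$. Choose $\ux_{j+1}\in\bZ^3$
with $\pi_j(\ux_{j+1})=\uc_j$ and $0\le W_{j+1}-X_{j+1}^s<W_j$. Then
$z_{j+1}\asymp X_{j+1}$, and $(\ux_j,\ux_{j+1})$ is part of a basis of $\bZ^3$. So we
may continue with
\[
 \ub_{j+1,0}=-\pi_{j+1}(\ux_j)=(W_j/W_{j+1})\uc_j.
\]

For $0\le k<k_j$, the slopes $-p/z$ of $\ub_{j,k}$ and $\ub_{j,k+1}$ differ by
$\delta_{j,k}=1/(W_jz(\ub_{j,k})z(\ub_{j,k+1}))$. In lexicographic order, each
$\delta_{j,k}$ is at most half of the preceding one, the ratio at a change of $j$ being
$\asymp X_{j+1}^{s-\mu}$. Moreover $\delta_{j,1}\le\delta_{j,0}/4$. So the slopes converge
to a number $\beta$, and the form $L=p+z\beta$ on the plane $y_1=0$ satisfies
\begin{equation}\label{eq:Lb}
 |L(\ub_{j,k})|\le\frac2{W_jz(\ub_{j,k+1})}\quad(k<k_j)\et
 |L(\ub_{j,0})|\asymp X_j^{-\mu-1}.
\end{equation}
As $\ux_{j+1}/W_{j+1}-\ux_j/W_j=\ub_{j+1,0}/W_j$, the choice
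$\alpha_1=-\lim(p_j+z_j\beta)/W_j$ gives $|L(\ux_j)|\asymp X_{j+1}^{-\mu-1}$. The pairs
$(\ux_j,\ux_{j+1})$ are thus links. By \eqref{eq:std}, Lemma \ref{lem:link}\,2) applies
to them.

Fix a small $\epsilon>0$. Let $\ux\in\bZ^3$ satisfy
$\epsilon X_j^\mu\le\norm{\ux}<\epsilon X_{j+1}^\mu$ with $j$ large, and put
$\uv=\pi_j(\ux)$. Then
\[
 |z(\uv)|\ll\norm{\ux}X_j/W_j\et|L(\ux)-L(\uv)|\ll\epsilon/(W_jX_{j+1}).
\]
For each $\ub\in\Lambda_j$ independent of $\uv$, we have
\begin{equation}\label{eq:det}
 1/W_j\le|z(\uv)L(\ub)|+|z(\ub)L(\uv)|.
\end{equation}
Suppose that $\uv\notin\bZ\uc_j$. Since $|z(\uv)L(\uc_j)|\ll(X_j/X_{j+1})^{1-s}/W_j$, we
get $|L(\uv)|\gg1/(W_jX_{j+1})$, and so $|L(\ux)|\ge|L(\uv)|/2$. We also have
\[
 |L(\uv)|\gg\big(W_j\max\{|z(\uv)|,z(\ub_{j,1})\}\big)^{-1}.
\]
If $4|z(\uv)|>z(\ub_{j,k_j-2})$, this follows from the previous bound. Otherwise, take
the least $k\ge1$ with $z(\ub_{j,k})\ge4|z(\uv)|$, and use \eqref{eq:det} and
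\eqref{eq:Lb} with $\ub_{j,k}$ or $\ub_{j,k+1}$. Hence
\[
 |L(\ux)|\gg(\norm{\ux}X_j)^{-1}\gg\norm{\ux}^{-1-1/\mu}\ge\norm{\ux}^{-\rho},
\]
and $\ux$ is not small.

If $\ux$ is small, we therefore have $\ux=a\ux_j+a'\ux_{j+1}$, with integers $a,a'$ and
$|a'|\ll X_{j+1}^\mu$. Then $a'L(\ux_{j+1})=o(|L(\ux_j)|)$, so
$|L(\ux)|\gg|aL(\ux_j)|+|a'L(\ux_{j+1})|>0$, and \eqref{eq:goal} holds. Suppose in addition
that $s>0$ and $|y_1|\le1$. Then $a'\ne0$ and
$|a|\asymp|a'|W_{j+1}/W_j\gg X_{j+1}^{s/2}$. This gives
$\norm{\ux}\ge|z(\ux)|\gg X_{j+1}$ and $|L(\ux)|\gg X_{j+1}^{s/2-\mu-1}$, which is
impossible for large $j$ if $\mu+1-s/2<\nu$.

Finally, choose $\alpha_2,\dots,\alpha_m$ uniformly in $[0,1]$. The expected number of
points of $\bZ^{m+2}\setminus\bZ^3$ with norm $\ll Y$ and $|L|\ll Y^{-\nu}$ is
$\ll Y^{N-\nu}$. By Lemma \ref{lem:link}\,1), a small point outside $\bZ^3$ with norm
in $(Y,2Y]$ has at least $Y^{N-\nu+\epsilon_0}$ translates of this kind. So such a
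point exists with probability $\ll Y^{-\epsilon_0}$. Letting $Y$ run through the powers
of $2$, we see that almost surely all small points of large norm lie in $\bZ^3$. We
showed that $L$ does not vanish at them, so $L$ is injective on $\bZ^{m+2}$.
\end{proof}

For $d\ge2$, we use a finite chain of links which starts and ends in the plane $\uy=0$.

\begin{proposition}\label{prop:d2}
Let $\kappa=1/K(\rho/\Delta)$, and let $Q\subset\bR^m$ be a unit cube. There is a
sequence of random forms $L=p+\uy\cdot\ual+z\beta$ such that:
\begin{itemize}
\item[$1)$] $\beta\to0$, and $\ual$ converges in law to the uniform distribution on $Q$;
\item[$2)$] $\beta$ is a non-zero rational number and, given $\beta$, the law of $\ual$
is absolutely continuous;
\item[$3)$] for each $\eta>0$, far enough in the sequence and with probability at least
$1-\eta$, all small points satisfy \eqref{eq:goal}, with a constant independent of $L$.
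\end{itemize}
\end{proposition}

\begin{proof}
Put $h=\min\{m,2\}$. Let $W_1$ run through the powers of $2$, and set
\[
 X_0=1,\quad X_1=W_1^{\rho/\mu},\quad B=X_1^{\mu+1},\quad
 X_2=X_1^{g(\rho/\Delta)}=X_1^{1+1/\Delta}.
\]
If $h=2$, let also $X_3=X_2^{g(2)}$, and let $W_2$ be the least power of $3$ with
$W_2\ge X_2^{1/2}$. From \eqref{eq:ineq}, using $\mu=1/\sigma$ when $h=1$ and $\rho>2$
when $h=2$, we get
\begin{equation}\label{eq:sizes}
 X_{j+1}\ge X_j^{2/\sigma}\quad(1\le j\le h)\et X_{h+1}\ge B.
\end{equation}
Choose $0<\epsilon<\epsilon_0/3$ so small that $Y_1=X_1^{\mu/(m+2\epsilon)}$ satisfies
$Y_1\ge X_1^b$ and $Y_1^\nu\ge B$. For $\ux=(p,\uy,z)$, we write $\bx=(p,\uy)$.

\medskip\noindent\textbf{Step 1: a first choice.}
Let $\ual^0\in Q$ be the random vector attached to the pairs $(W_j\ue_j,X_j/B)$ with
$1\le j\le h$. Here $\chi(q)\le3$. The vector $\ual^0$ becomes uniform in $Q$ as
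$W_1\to\infty$, because reduced fractions with denominator $W_j$ equidistribute. Put
$L_0=p+\uy\cdot\ual^0$. We obtain points $\bx_j=(p_j,W_j\ue_j)$ with $p_j$ prime to $W_j$
and $L_0(\bx_j)=\theta_j\asymp X_j/B$.

For $0<c<1$, we claim that, with probability $1-O(c)$,
\begin{equation}\label{eq:L0}
 |L_0(\bx)|\ge c\norm{\bx}^{-m-\epsilon}\quad
 \text{for all }\bx\in\bZ^{m+1}\setminus\bZ\bx_1.
\end{equation}
Lemma \ref{lem:random}, summed over $\uy$, takes care of all points except
$\bx=a_1\bx_1+a_2\bx_2$ with $h=2$ and $a_2\ne0$. For these,
$\norm{\bx}^{-m}\le a_2^{-2}X_1^{-\mu}\le a_2^{-2}\theta_1$ by \eqref{eq:sizes}. A failure
thus puts $a_2\theta_2/\theta_1$ within $c/a_2^2$ of an integer, which has probability
$\ll c/a_2^2$. The claim follows.

\medskip\noindent\textbf{Step 2: the form $L$.}
Fix $\ual^0$ and put $\bx_{h+1}=(\lceil X_{h+1}/B\rceil,0)$. The points
$\bx_1,\dots,\bx_h$ are part of a basis of $\bZ^{m+1}$, as their minors of order $h$ are
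coprime. So the quotient of $\bZ^{m+1}$ by $\bx_1,\dots,\bx_{h+1}$ has cyclic torsion,
and its order $q$ has $\chi(q)\ll\log X_1$. Let $\uom\in B(1,\ual^0)+[0,1)^{m+1}$ be the
random vector attached to the pairs
\[
 (\bx_j,BX_{j+1}^{-\mu-1})\quad(1\le j\le h)\et(\bx_{h+1},0).
\]
Define $\ual$ and $\beta$ by $(1,\ual)=\beta\uom$. Then $\beta\asymp1/B$ and
\begin{equation}\label{eq:LL0}
 L(\ux)=\beta(\bx\cdot\uom+z)=L_0(\bx)+O(\norm{\ux}/B).
\end{equation}
The group $\Gamma$ of Lemma \ref{lem:random} is generated by points $\ux_j=(\bx_j,z_j)$
with $|L(\ux_j)|\asymp X_{j+1}^{-\mu-1}$ for $j\le h$, and $L(\ux_{h+1})=0$. Since
$L_0(\bx_j)\asymp X_j/B$ and $\norm{\bx_j}=o(X_j)$, we have $|z_j|\asymp X_j$.

Property 1) follows from \eqref{eq:LL0}. The equation $L(\ux_{h+1})=0$ shows that
$\beta\in\bQ$. The $m$ continuous parameters in the definition of $\uom$ are local affine
coordinates on the hyperplanes where $\beta$ is constant. This gives 2).

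Put $\ux_0=(0,0,1)$. The pairs $(\ux_j,\ux_{j+1})$ with $0\le j\le h$ are links. The
ratios $A_j=\norm{\uy(\ux_j)}/X_j$ are $A_0=A_{h+1}=0$, $A_1=X_1^{-\Delta/\rho}$ and, if
$h=2$, $A_2\asymp X_2^{-1/2}$. We have $A_1^\rho X_1^\Delta=X_0$, and
$K(2)\le K(\rho/\Delta)$ if $h=2$. In view of \eqref{eq:std}, Lemma \ref{lem:link}\,2)
applies to all these links.

From now on, we assume \eqref{eq:L0} and let the constants depend on $c$. To prove 3),
it suffices to show that, with conditional probability $1-o(1)$, all small points
satisfy \eqref{eq:goal}.

\medskip\noindent\textbf{Step 3: small points of norm $Y\le Y_1$.}
By \eqref{eq:LL0}, such a point has $|L_0(\bx)|\ll Y/B+Y^{-\nu}$. Subtracting from $\bx$ a
multiple $a\bx_1$ with $|a|\ll Y/X_1$, we get a point of norm $\ll Y$ at which
$|L_0|\ll X_1^{-\mu}+Y^{-\nu}\ll Y^{-m-2\epsilon}$. By \eqref{eq:L0}, either $Y\ll1$ or
$\ux=a_0\ux_0+a_1\ux_1$ with $a_0,a_1\in\bZ$. In the second case,
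$|a_1L(\ux_1)|\ll Y_1/B^2=o(L(\ux_0))$, so Lemma \ref{lem:link}\,2) gives
\eqref{eq:goal}.

\medskip\noindent\textbf{Step 4: larger points outside $\Gamma$.}
Let $Y\ge Y_1$. By \eqref{eq:L0} and the bound $\theta_1\ge X_1^{-\mu}$, the values of
$L_0$ at the points of norm $\ll Y$ are $\gg Y^{-m-2\epsilon}$ apart. So at most
$O(Y^{N+2\epsilon}/B)$ of these points have $|L_0|\ll Y/B$. Now apply \eqref{eq:LL0} and
Lemma \ref{lem:random} with $\eta\asymp BY^{-\nu}\le1$. The expected number of
$\ux\notin\Gamma$ with $\norm{\ux}\ll Y$ and $|L(\ux)|\ll Y^{-\nu}$ is then
$\ll Y^{N-\nu+3\epsilon}$. By Lemma \ref{lem:link}\,1), a small point outside $\Gamma$
with norm in $(Y,2Y]$ thus exists with probability $\ll Y^{3\epsilon-\epsilon_0}$. The sum
of these bounds over $Y=Y_1,2Y_1,4Y_1,\dots$ is $o(1)$.

\medskip\noindent\textbf{Step 5: the points of $\Gamma$.}
If $h=1$, Lemma \ref{lem:link}\,2) applies at once. Let $h=2$, and let
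$\ux=a_1\ux_1+a_2\ux_2+a_3\ux_3$ be small. Put $L_j=L(\ux_j)$, and note that
$|a_1|,|a_2|\le\norm{\ux}$.

Suppose that $2|L(\ux)|<\max\{|a_1L_1|,|a_2L_2|\}$. Then $a_1\ne0$ and
$\norm{\ux}\gg|a_1L_1/L_2|\gg|a_1||L_2|^{-1/2}$. So $a_1L_1/L_2$ is within
$O(|a_1|^{-\nu}|L_2|^{\nu/2-1})$ of an integer. The ratio $L_1/L_2$ is that of two
independent uniform parameters of $\uom$. Given the second, it is uniform on an
interval of length at least $1$. As $\nu>2$, this case occurs for some $a_1$ with
probability $o(1)$.

Otherwise, $|L(\ux)|\gg|a_1L_1|+|a_2L_2|$. If $a_1a_3=0$, Lemma \ref{lem:link}\,2)
applies. If $a_1a_3\ne0$, the last coordinate shows that $X_3\ll\norm{\ux}X_2$, so
$\norm{\ux}\gg X_2^{1/\sigma}$ by \eqref{eq:sizes}. Then
$|L(\ux)|\gg X_2^{-\rho/\sigma}\gg\norm{\ux}^{-\rho}$, which is impossible for large $X_1$.
\end{proof}

\subsection*{Proof of the upper bound in Theorem \ref{thm2}}
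Suppose first that $w<w_*$. Let $\rho$ be the root of $f(\rho)=w/(w-1)$, let
$\rho<\nu<N$, and put $\kappa=1/K(\xi)$. By \eqref{eq:K}, we have
$1-\kappa(\nu+1)<1/w$. If $d=1$, Proposition \ref{prop:d1} with $s=0$ provides a totally
irrational $\uu$ with $\omega_w(\uu)\le\nu$.

If $d\ge2$, we use Lemma \ref{lem:limit} with $\psi(t)=t^{-\nu}$. We take for $\cX$ the
set of non-zero integer points with $\norm{\ux}\le\norm{\uy(\ux)}^w$, and for $\cE$ the
set of rational hyperplanes of $\ker\uy$. We choose frames whose middle component is
this map $\uy$, and pull back the forms of Proposition \ref{prop:d2}. Then (R1) holds,
and so does (R2), with $E'=\ker(\uy,p+z\beta)$. The image $\tilde\ux\in\bZ^{m+2}$ of a
point $\ux\in\cX$ has $\norm{\tilde\ux}\ll\norm{\ux}\le\norm{\uy(\tilde\ux)}^w$. So (R3)
follows from property 3). Again we get $\omega_w(\uu)\le\nu$. In both cases, we let
$\nu$ tend to $\rho$.

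Suppose now that $w\ge w_*$, and let $\nu>N$. Here we follow an idea from
\cite{Sc1976,BK2009}. We use Lemma \ref{lem:limit} in the same way, but with $\ual$
uniform in $Q$ and $\beta=1/B$ for $B=1,2,\dots$. For each $(\uy,z)$ with $\uy\ne0$, the
probability that $|L(p,\uy,z)|\ll\norm{(\uy,z)}^{-\nu}$ for some $p\in\bZ$ is
$\ll\norm{(\uy,z)}^{-\nu}$. These bounds are summable and independent of $B$, so (R3)
holds. Thus $\omega_w(\uu)\le\nu$ for some totally irrational $\uu$. \qed

\subsection*{Proof of Theorem \ref{thm3}}
As $(\rho,s)\to(N,0)$, the number $1-(\rho+1)/K(1/(1-s))$ tends to $1/w_*<1/w$. Choose
$s>0$ small, and then $\rho<N$ so close to $N$ that this number is less than $1/w$,
that $s\le\Delta/\rho$, and that $\mu+1-s/2<\rho$. For any $\nu\in(\rho,N)$, the form
given by Proposition \ref{prop:d1} has the required properties. \qed

\end{document}
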